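\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{\ \rule{1ex}{1ex}\par\medskip}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathscr I}
\newcommand{\XY}{X\hat{|}Y}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{{\bf A Short Comparison of Logarithmic De Rham, Infinitesimal and
Betti Cohomologies}\thanks{{\sl Key words}: Log Schemes, Kato-Nakayama
Space, Infinitesimal Site, Extension by Zero.
{\sl AMS Classification}: 14F40, 14A21.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
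\maketitle

\section*{Introduction}

Let $Y$ be a closed subscheme of a smooth complex variety $X$. However
singular $Y$ may be, the three groups
\begin{equation}\label{classical}
H^q(Y_{inf},\OO_{Y_{inf}}),\qquad
\HH^q(Y,\Omega^\bullet_{\XY}),\qquad
H^q(Y^{an},\CC)
\end{equation}
agree. Here $\XY$ is the formal completion of $X$ along $Y$. The smooth
case is due to Grothendieck (\cite{Gr66}, \cite{Gr68}). The last two
groups were identified by Herrera and Lieberman (\cite{HL}) for $Y$
proper, and by Deligne (unpublished) and Hartshorne (\cite{Ha}) in
general. For the first two, see \cite{BdJ} and the recent account of Liu
(\cite{Liu}).

Each of these groups has a logarithmic version. For log smooth log
schemes, the De Rham group was compared with the infinitesimal one by
Shiho (\cite{Sh}), and with the Betti one by Kato and Nakayama
(\cite{KN}). Chiarellotto and Fornasiero (\cite{CF}) obtained both
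comparisons for every fs log scheme $Y$ with an exact closed immersion
into an fs log smooth log scheme $X$. We give a shorter proof of their
theorem, under the same hypotheses. (We refer throughout to their 2004
preprint, and do not discuss log schemes without a global embedding.)

The Betti comparison of \cite{CF} is carried out on the analytic formal
completion. It requires a formal version of the sheaf $\OO^{log}$, a
formal residue map and a formal log Poincar\'e Lemma. It also rests on
Hartshorne's formal Poincar\'e Lemma and on his comparison theorem for
singular schemes. We use none of these, nor the comparison theorems of
Grothendieck and of Kato-Nakayama. The substantial results we quote are
resolution of singularities, finiteness of coherent cohomology and GAGA
(\S\ref{quoted}), on which the earlier proofs also depend.

The idea is to work with the complement of $Y$. Let $\II$ be the ideal of
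$Y$. Instead of the quotients $\omega^\bullet_X/\II^n\omega^\bullet_X$,
we study the projective system of the $\II^n\omega^\bullet_X$. {\sl Its
cohomology does not change if we blow up $X$ over $Y$, nor if we enlarge
the log structure over $Y$.} After one such modification, $Y$ is a
divisor supported on the normal crossing divisor which defines the log
structure. What is left is a computation with Laurent series.

The tools are classical. Deligne (\cite{De66}) introduced the system
$\{\II^n\mathscr F\}_n$ as an extension by zero and proved its
invariance. Hartshorne uses this kind of invariance for his exact
sequence of a birational morphism (\cite[Chapter II, \S4]{Ha}), which is
the closest earlier argument known to us. We have not seen Deligne's
unpublished proof, which may be close too. Our contribution is to let the
log structure vary, so that a single application of this invariance gives
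the whole logarithmic comparison, with no induction on $Y$.

In \S\ref{inf} we treat the infinitesimal cohomology. We use
Grothendieck's linearization, written as a direct image as in
\cite[\S6]{BO}, so that the pro-crystals, stratifications and
cosimplicial complexes of \cite{CF} are not needed. In \S\ref{complexes}
we prove the invariance just described, and in \S\ref{local} we make the
Laurent series computation. In \S\ref{final} we deduce the main theorem
(Theorem \ref{main}): {\sl for every $q$ there are canonical
isomorphisms}
$$
H^q(Y^{log}_{inf},\OO_{Y^{log}_{inf}})\cong
\HH^q(Y,\omega^\bullet_{\XY})\cong H^q(Y^{log},\CC).
$$

\section*{Preliminaries}

{\bf Notations}: the base is $\Spec\CC$ with trivial log structure. We
fix an exact closed immersion $i\colon Y\hookrightarrow X$ of fs log
schemes, separated and of finite type, with $X$ log smooth. Thus
$M_Y=i^*M_X$. We write $\II$ for the ideal of $Y$, and $Y_n$ for the
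subscheme defined by $\II^n$, with the induced log structure. The log De
Rham complex of $X$ is $\omega^\bullet_X$, and
$\omega^p_{\XY}=\varprojlim_n\omega^p_X/\II^n\omega^p_X$. The open set
where $M_X$ is trivial is $X^*$. \'Etale locally, $X$ has a strict
\'etale map to an affine toric variety $\Spec\CC[P]$
(\cite[(3.5)]{K89}). We abbreviate ``simple normal crossing'' to snc.

\subsection{The Log Infinitesimal Site and the Kato-Nakayama Space}

An object of the log infinitesimal site of $Y$ is an \'etale $Y$-scheme
$U$ together with an exact closed immersion $U\hookrightarrow T$, with
nilpotent ideal, into a fine log scheme over $\CC$. We denote it simply
by $T$. Coverings are \'etale coverings of $T$. The topos is
$Y^{log}_{inf}$, and its structure sheaf is $T\mapsto\Gamma(T,\OO_T)$.

The Kato-Nakayama space $X^{log}$, also written $X^{an}_{log}$, has a
proper map $\tau\colon X^{log}\to X^{an}$ which is a homeomorphism over
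$X^*$ (\cite[\S1]{KN}). Its formation commutes with strict base change,
so $Y^{log}=\tau^{-1}(Y^{an})$. For $X=\Spec\CC[P]$ it is
\begin{equation}\label{chart}
\Hom(P,\mathbb R_{\ge0})\times\Hom(P,\mathbb S^1),
\end{equation}
where $\mathbb R_{\ge0}$ is a monoid under multiplication.

\subsection{Projective Systems}\label{pro}

A projective system $\{M_n\}_{n\ge1}$ is {\sl essentially zero} if for
every $n$ some transition map $M_m\to M_n$ is zero. A map of systems is a
{\sl pro-isomorphism} if its kernel and cokernel are essentially zero.
Essentially zero systems form a Serre subcategory, and pro-isomorphisms
are the maps which become invertible in the quotient abelian category.
Hence they satisfy the two out of three property, the five lemma, and the
comparison theorem for first quadrant spectral sequences.

On essentially zero systems of groups, $\varprojlim$ and $\varprojlim^1$
vanish. So both functors send pro-isomorphisms to isomorphisms. For a
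system of complexes of groups $C_n$ with surjective transition maps, we
have the Milnor sequence
\begin{equation}\label{milnor}
0\to{\varprojlim}^1H^{q-1}(C_n)\to H^q(\varprojlim C_n)\to
\varprojlim H^q(C_n)\to0.
\end{equation}

\subsection{Resolution and Coherent Cohomology}\label{quoted}

We shall use the following four results.

\medskip\noindent
{\bf (A)} {\sl Toric resolution} (\cite[Theorem 5.10]{Ni}, followed if
necessary by blowing up strata). There is a finite composite of log
blow-ups $g\colon X_1\to X$ such that $X_1$ is smooth, with log structure
given by an snc divisor $D_1$. The map $g$ is proper and log \'etale, it
identifies $X_1\smallsetminus D_1$ with $X^*$, and
$Rg_*\OO_{X_1}=\OO_X$ (\cite[(11.3)]{K94}). By the projection formula,
$Rg_*\omega^p_{X_1}=\omega^p_X$ for all $p$.

\medskip\noindent
{\bf (B)} {\sl Compactification and log resolution} (\cite{Na},
\cite[Theorem 10.45]{Ko}). Every variety is a dense open subset of a
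proper variety. If $B$ is a reduced Weil divisor on a variety $Z$, there
is a proper birational map $\rho\colon Z'\to Z$, with $Z'$ a smooth
variety, such that the union of $\rho^{-1}(B)$ and the exceptional locus
is an snc divisor. It can be chosen to be an isomorphism over the open
set where $Z$ is smooth and $B$ is snc.

\medskip\noindent
{\bf (C)} {\sl Finiteness} (\cite[(3.3.2)]{EGA}). Let $I$ be an ideal of
a noetherian ring $A$, and $\mathscr G$ a coherent sheaf on a proper
$A$-scheme $Z$. For every $b$, the graded module
$\bigoplus_{n\ge0}H^b(Z,I^n\mathscr G)$ is finitely generated over
$\bigoplus_{n\ge0}I^n$.

\medskip\noindent
{\bf (D)} {\sl GAGA} (\cite[XII, 4.2]{SGA}). For a proper morphism $f$ of
$\CC$-schemes of finite type and a coherent sheaf $\mathscr G$, we have
$(R^bf_*\mathscr G)^{an}=R^bf^{an}_*\mathscr G^{an}$ for all $b$.

\section{From Log Infinitesimal to Log De Rham Cohomology}\label{inf}

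For an object $U\hookrightarrow T$ of the site, let $\mathfrak X(T)$ be
the set of log morphisms $h\colon T\to X$ which extend $U\to X$. Each $h$
factors through some $Y_n$. So the sheaf $\mathfrak X$ is the increasing
union of the sheaves represented by the $Y_n$.

Call $T$ {\sl small} if it is affine and some $h_0\in\mathfrak X(T)$
factors through an \'etale $X$-scheme $V$ having sections
$t_1,\dots,t_N$ of $M_V$ such that the $\dlog t_j$ form a basis of
$\omega^1_V$. Since $X$ is log smooth, every object is covered by small
ones. Sheaves and their morphisms may therefore be described on small
objects alone.

\begin{lemma}\label{product}
Let $T=\Spec A$ be small, and let
$T_n=\Spec A[\xi_1,\dots,\xi_N]/(\xi)^n$, with the log structure pulled
back from $T$. Then $T\times\mathfrak X=\bigcup_nT_n$, and the
corresponding maps $h_n\colon T_n\to V$ satisfy
$h_n^*t_j=(1+\xi_j)\,h_0^*t_j$.
\end{lemma}

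\begin{Proof}
Let $U'\hookrightarrow T'$ be an object over $T$, with ideal
$\mathscr J$. The map $V\to X$ is \'etale, and
$(t_j)\colon V\to\Spec\CC[\mathbb N^N]$ is log \'etale
(\cite[(3.12)]{K89}). So an element of $\mathfrak X(T')$ amounts to a
lifting of the sections $t_j|_{U'}$ to $M_{T'}$. Since the immersion is
exact and $M_{T'}$ is integral, $M_{T'}\to M_{U'}$ is a torsor under
$1+\mathscr J$. The liftings are therefore the $(1+\xi_j)h_0^*t_j$, with
unique $\xi_j\in\Gamma(T',\mathscr J)$. As $\mathscr J$ is nilpotent,
such a family is a morphism $T'\to T_n$ of objects over $T$, for $n$
large.
\end{Proof}

\begin{lemma}\label{union}
{\rm (Compare \cite[\S2]{BdJ}.)} Let $Z$ be the union in $Y^{log}_{inf}$
of a chain of closed immersions $Z_1\subset Z_2\subset\cdots$ of affine
thickenings of $U$. Let $\mathscr F$ be an abelian sheaf over $Z$,
quasi-coherent on each $Z_n$, such that the maps
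$\mathscr F(Z_{n+1})\to\mathscr F(Z_n)$ are surjective. Then
$H^q(Z,\mathscr F)=0$ for $q>0$.
\end{lemma}

\begin{Proof}
Take an injective resolution $J^\bullet$ of $\mathscr F$. Then
$J^\bullet(Z)=\varprojlim J^\bullet(Z_n)$, and the transition maps are
surjective because $Z_n\to Z_{n+1}$ is a monomorphism. The complex
$J^\bullet(Z_n)$ computes the \'etale cohomology of $\mathscr F$ on the
affine scheme $Z_n$, so it resolves $\mathscr F(Z_n)$. Now apply
\eqref{milnor}.
\end{Proof}

\begin{theorem}\label{infdr}
There are canonical isomorphisms
$H^q(Y^{log}_{inf},\OO_{Y^{log}_{inf}})\cong
\HH^q(Y,\omega^\bullet_{\XY})$.
\end{theorem}

\begin{Proof}
Let $\pi\colon Y^{log}_{inf}/\mathfrak X\to Y^{log}_{inf}$ be the
localization morphism. Let $\mathscr E^p$ be the sheaf
$(T,h)\mapsto\Gamma(T,h^*\omega^p_X)$ over $\mathfrak X$, and put
$L^p=\pi_*\mathscr E^p$. For $T$ small, the two lemmas give
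$H^q(T\times\mathfrak X,\mathscr E^p)=0$ when $q>0$. Hence
$L^p=R\pi_*\mathscr E^p$.

Pull-back along $h_n$, to forms relative to $T$, sends $\dlog t_j$ to
$d\xi_j/(1+\xi_j)$. It therefore gives an isomorphism
$$
L^p(T)=\varprojlim\Gamma(T_n,h_n^*\omega^p_X)\ \cong\
\varprojlim\Gamma(T_n,\Omega^p_{T_n/T})
=A[[\xi]]\otimes_\CC{\textstyle\bigwedge^p}
\langle d\xi_1,\dots,d\xi_N\rangle .
$$
The exterior derivative on the right makes $L^\bullet(T)$ a complex. It
is independent of choices and functorial in $T$, because the inductive
system $(T_n,h_n)$ represents $T\times\mathfrak X$. Termwise integration
of power series shows that $L^\bullet(T)$ resolves $A$. Thus $L^\bullet$
resolves $\OO_{Y^{log}_{inf}}$.

Let $Y^\circ\subset Y$ be an affine open set. Over $Y^\circ$, the sheaf
$\mathfrak X$ is the union of the affine open sets
$Y^\circ_n\subset Y_n$. Since $L^p=R\pi_*\mathscr E^p$, Lemma
\ref{union} shows that $L^p$ has no higher cohomology over $Y^\circ$. Its
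sections there are
$\varprojlim\mathscr E^p(Y_n^\circ)=\Gamma(Y^\circ,\omega^p_{\XY})$. This
identification sends a form to its pull-backs along the $h_n$, so it
commutes with $d$. The coherent sheaf $\omega^p_{\XY}$ on the formal
scheme $\XY$ has no higher cohomology on $Y^\circ$ either. Since $Y$ is
separated, both sides of the theorem are computed by the \v Cech complex
of $\omega^\bullet_{\XY}$ for a finite affine open covering of $Y$.
\end{Proof}

\section{The Complexes $F^n\omega^\bullet_X$}\label{complexes}

The sheaves $\II^n\omega^p_X$ need not be stable under $d$, so we enlarge
them slightly. Put
$$
F^n\omega^p_X=\II^n\omega^p_X+d(\II^n)\wedge\omega^{p-1}_X .
$$
These are coherent sheaves, they form a subcomplex of $\omega_X^\bullet$,
and
\begin{equation}\label{interleave}
F^{n+1}\omega^p_X\subset\II^n\omega^p_X\subset F^n\omega^p_X .
\end{equation}
Let $F^n\omega^\bullet_{X^{an}}$ be the corresponding analytic complex.
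Put $W=X\smallsetminus Y$, and let $u\colon W^{an}\to X^{an}$ be the
inclusion. The extension by zero $u_!\omega^\bullet_{W^{an}}$ lies in
every $F^n\omega^\bullet_{X^{an}}$. We obtain maps of projective systems,
the last system being constant:
\begin{equation}\label{three}
\HH^q(X,F^n\omega^\bullet_X)\xrightarrow{\ \alpha\ }
\HH^q(X^{an},F^n\omega^\bullet_{X^{an}})\xleftarrow{\ \beta\ }
\HH^q(X^{an},u_!\omega^\bullet_{W^{an}}).
\end{equation}

\begin{definition}
A proper morphism $f\colon X'\to X$ of fs log smooth log schemes is
{\bf admissible} if $\omega^p_X\to Rf_*\omega^p_{X'}$ is an isomorphism
over $W$ for all $p$. We then denote by $Y'\subset X'$ the subscheme
defined by $\II\OO_{X'}$, and by $W'$ its complement.
\end{definition}

Nothing but properness is asked of $f$ over $Y$. In particular, $f$ need
not be log \'etale there.

\begin{proposition}\label{invariance}
{\rm (Compare \cite{De66}.)} Pull-back along an admissible morphism is a
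pro-isomorphism from each of the three systems \eqref{three} to the
corresponding system for $(X',Y')$.
\end{proposition}

\begin{Proof}
Fix $p$. Let $M_n$ be the kernel or the cokernel of
$\II^n\omega^p_X\to f_*(\II^n\omega^p_{X'})$, or else
$R^bf_*(\II^n\omega^p_{X'})$ for a fixed $b>0$. We claim that
$\{M_n\}_n$ is essentially zero.

As $X$ is quasi-compact, we may check this when $X=\Spec A$ and $\II$ is
given by $I\subset A$. By (C), $\bigoplus M_n$ is a finitely generated
graded module over the noetherian ring $R=\bigoplus I^n$, say with
generators in degrees $\le n_0$. Each $M_n$ is a finite $A$-module, and
is supported on $Y$ because $f$ is admissible. So some power $I^c$,
acting through $A=R_0$, kills the generators, and hence kills every
$M_n$. For $n\ge n_0$ we have $M_{n+c}=R_cM_n$. For $a\in R_c=I^c$, the
composite of $a\colon M_n\to M_{n+c}$ with the transition map
$M_{n+c}\to M_n$ is multiplication by $a\in A$. The image of the
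transition map is therefore $I^cM_n=0$. This proves the claim.

By the Leray spectral sequence,
$H^q(X,\II^n\omega^p_X)\to H^q(X',\II^n\omega^p_{X'})$ is a
pro-isomorphism. By \eqref{interleave}, we may replace $\II^n\omega^p$ by
$F^n\omega^p$ on both sides. The spectral sequence
$H^q(F^n\omega^p)\Rightarrow\HH^{p+q}(F^n\omega^\bullet)$ then gives the
assertion for the first system.

By (D), the analytic counterparts of the $M_n$ are the sheaves
$M_n^{an}$, which again form an essentially zero system. So the same
spectral sequences give the assertion for the second system.

Finally, let $u'\colon W'^{an}\to X'^{an}$ be the inclusion. Proper base
change and (D) give
$Rf^{an}_*u'_!\omega^p_{W'^{an}}=u_!Rf^{an}_*\omega^p_{W'^{an}}
=u_!\omega^p_{W^{an}}$ for all $p$. This settles the third system.
\end{Proof}

\section{Poincar\'e Lemma for Laurent Series}\label{local}

The computations of this section go back to Atiyah-Hodge (\cite{AH}),
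Grothendieck (\cite{Gr66}) and Deligne (\cite[Chapter II]{De70}); see
also \cite{EV}. All of them follow from one lemma.

Let $\Delta\subset\CC^N$ be a polydisc centred at $0$, let
$0\le r\le N$, and let $a\in(\mathbb Z\cup\{-\infty\})^r$. We write
holomorphic forms on $\Delta\smallsetminus\{z_1\cdots z_r=0\}$ in the
basis of exterior products of
$\dlog z_1,\dots,\dlog z_r,dz_{r+1},\dots,dz_N$. Let $K(a)$ be the
complex of those forms whose coefficients involve only Laurent monomials
$z^m$ with $m_j\ge a_j$ for all $j\le r$.

\begin{lemma}\label{laurent}
If some $a_j$ is positive, then $K(a)$ is acyclic. Otherwise, the
inclusion of
$\bigwedge^\bullet_\CC\langle\dlog z_1,\dots,\dlog z_r\rangle$ in $K(a)$
is a quasi-isomorphism.
\end{lemma}

\begin{Proof}
For a basis form $\eta$, define the weight $w\in\mathbb Z^N$ of
$z^m\eta$ as follows: $w_j=m_j+1$ if $j>r$ and $dz_j$ occurs in $\eta$,
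and $w_j=m_j$ otherwise. Let $\iota_j$ be contraction with
$z_j\,\partial/\partial z_j$. Both $d$ and $\iota_j$ preserve $K(a)$ and
the weights, and Cartan's formula reads $d\iota_j+\iota_jd=w_j$ in weight
$w$.

Laurent series converge absolutely and locally uniformly, so we may
discard terms, or divide them by non-zero integers. Thus
$K(a)=K_0\oplus K_1\oplus\dots\oplus K_N$, where $K_0$ is the part of
weight zero, and $K_j$ collects the terms whose weight has its first
non-zero entry in position $j$. For $j\ge1$, the operator
$w_j^{-1}\iota_j$ is a contracting homotopy of $K_j$. The summand $K_0$
is zero if some $a_j$ is positive, and is the stated exterior algebra
otherwise.
\end{Proof}

\subsection{The Normal Crossing Case}

\begin{definition}
The pair $(X,Y)$ is {\bf monomial} if there are a smooth proper scheme
$\overline X$, an snc divisor $\overline D$ on it, and a union $H$ of
components of $\overline D$, such that:\\
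(1) $X=\overline X\smallsetminus H$, with log structure given by
$D=\overline D\cap X$;\\
(2) $\II=\OO_X(-E)$ for an effective divisor $E$ supported on $D$.
\end{definition}

\begin{proposition}\label{monomial}
If $(X,Y)$ is monomial, the maps $\alpha$ and $\beta$ of \eqref{three}
are isomorphisms for every $n\ge1$.
\end{proposition}

\begin{Proof}
Locally $\II^n$ is generated by a monomial $z^e$ in the equations of the
components of $D$, and $dz^e=z^e\dlog z^e$. Hence
$F^n\omega^\bullet_X=\omega^\bullet_X(-nE)$.

On a small polydisc centred at a point of $E$, the sections of
$\omega^\bullet_{X^{an}}(-nE)$ form a complex $K(a)$ with some $a_j>0$.
This is acyclic by Lemma \ref{laurent}. So
$u_!\omega^\bullet_{W^{an}}\to\omega^\bullet_{X^{an}}(-nE)$ is a
quasi-isomorphism, and $\beta$ is bijective.

Let $k\colon X\to\overline X$ be the inclusion, and $\overline E$ the
closure of the divisor $E$. For $m\ge0$ put
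$C_m=\Omega^\bullet_{\overline X}(\log\overline D)(mH-n\overline E)$. The
map $k$ is affine and $k_*\omega^\bullet_X(-nE)=\varinjlim C_m$. Applying
(D) to each term of $C_m$, we get
$$
\HH^q(X,\omega^\bullet_X(-nE))=\varinjlim_m\HH^q(\overline X,C_m)
=\varinjlim_m\HH^q(\overline X^{an},C_m^{an}).
$$
The complement of $H$ in a small polydisc is Stein, so the sheaves
$\omega^p_{X^{an}}(-nE)$ have no higher direct images under $k^{an}$. It
is therefore enough to show that each map
$C_m^{an}\to k^{an}_*\omega^\bullet_{X^{an}}(-nE)$ is a
quasi-isomorphism. On a small polydisc it is an inclusion
$K(a)\subset K(a')$, where $a'$ is obtained from $a$ by changing the
entries attached to $H$ from $-m$ to $-\infty$. The positive entries of
$a$ and $a'$ are the same, so Lemma \ref{laurent} applies.
\end{Proof}

\subsection{Cohomology of $\omega^\bullet_{X^{an}}$}

We return to a general fs log smooth $X$. The next statement does not
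involve $Y$ and is due to Kato and Nakayama (\cite{KN}). The topological
fact in the second half of our proof is found in \cite{Og}.

\begin{proposition}\label{ambient}
There is a canonical isomorphism
$\omega^\bullet_{X^{an}}\cong R\tau_*\CC$ in the derived category.
\end{proposition}

\begin{Proof}
Let $j\colon X^{*an}\to X^{an}$ be the inclusion. The restriction map
$$
\omega^\bullet_{X^{an}}\longrightarrow
Rj_*\Omega^\bullet_{X^{*an}}\cong Rj_*\CC
$$
is an isomorphism. Indeed, for the log scheme $X_1$ of (A), the
complement of $D_1$ in a small polydisc is Stein. So the map is locally
$K(0,\dots,0)\subset K(-\infty,\dots,-\infty)$, and Lemma \ref{laurent}
applies. The case of $X$ follows on applying $Rg^{an}_*$, by (A) and (D).

Write $j=\tau\circ j'$ with $j'\colon X^{*an}\to X^{log}$. It remains to
see that $Rj'_*\CC=\CC$. This is local, so we may use the model
\eqref{chart}. There $X^{*an}$ is
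$\Hom(P,\mathbb R_{>0})\times\Hom(P,\mathbb S^1)$, and the second factor
is a manifold. Let $p_1,\dots,p_s$ generate $P$. A point of
$\Hom(P,\mathbb R_{\ge0})$ has a basis of neighbourhoods defined by
requiring the value at each $p_l$ to lie in an interval. The logarithm
identifies the trace of such a neighbourhood on $\Hom(P,\mathbb R_{>0})$
with a convex open subset of $\Hom(P^{gp},\mathbb R)$. This trace is not
empty, since the torus is dense in $\Hom(P,\CC)$, which maps continuously
onto $\Hom(P,\mathbb R_{\ge0})$ by absolute value. So every point of
$X^{log}$ has a basis of neighbourhoods with contractible trace on
$X^{*an}$, as required.
\end{Proof}

\section{From Log De Rham to Log Betti Cohomology}\label{final}

\begin{theorem}\label{main}
{\rm (Chiarellotto-Fornasiero.)} Let $Y\hookrightarrow X$ be an exact
closed immersion of fs log schemes, separated and of finite type over
$\CC$, with $X$ log smooth. For every $q$ there are canonical
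isomorphisms
$$
H^q(Y^{log}_{inf},\OO_{Y^{log}_{inf}})\cong
\HH^q(Y,\omega^\bullet_{\XY})\cong H^q(Y^{log},\CC).
$$
\end{theorem}

\begin{Proof}
The first isomorphism is Theorem \ref{infdr}. For the second, consider
the three inclusions
$$
F^n\omega^\bullet_X\subset\omega^\bullet_X,\qquad
F^n\omega^\bullet_{X^{an}}\subset\omega^\bullet_{X^{an}},\qquad
u_!\omega^\bullet_{W^{an}}\subset\omega^\bullet_{X^{an}}.
$$
The long exact cohomology sequences of the first and third map to that of
the second. On the subcomplexes we find $\alpha$ and $\beta$, which are
pro-isomorphisms by Proposition \ref{key} below. On the ambient complexes
we find the map
$\HH^q(X,\omega^\bullet_X)\to\HH^q(X^{an},\omega^\bullet_{X^{an}})$ and
the identity. The former is bijective by the same proposition, applied to
the empty subscheme. By the five lemma, the maps on the quotients
\begin{equation}\label{quotients}
\HH^q(Y,\omega^\bullet_X/F^n)\longrightarrow
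\HH^q(Y^{an},\omega^\bullet_{X^{an}}/F^n)\longleftarrow
\HH^q(Y^{an},i^{-1}\omega^\bullet_{X^{an}})
\end{equation}
are pro-isomorphisms. By Proposition \ref{ambient} and proper base change
for $\tau$, the group on the right is
$\HH^q(Y^{an},i^{-1}R\tau_*\CC)=H^q(Y^{log},\CC)$. By \S\ref{pro}, the
system on the left therefore has limit $H^q(Y^{log},\CC)$, and its
$\varprojlim^1$ is zero.

Choose a finite affine open covering of $Y$. The \v Cech complexes of the
$\omega^\bullet_X/F^n$ have surjective transition maps, and by
\eqref{interleave} their limit is the \v Cech complex of
$\omega^\bullet_{\XY}$. So \eqref{milnor} gives
$\HH^q(Y,\omega^\bullet_{\XY})=\varprojlim\HH^q(Y,\omega^\bullet_X/F^n)
\cong H^q(Y^{log},\CC)$.
\end{Proof}

\begin{proposition}\label{key}
For every closed subscheme $Y$ of $X$, the maps $\alpha$ and $\beta$ of
\eqref{three} are pro-isomorphisms.
\end{proposition}

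\begin{Proof}
The maps $\alpha$ and $\beta$ commute with pull-back. By Propositions
\ref{invariance} and \ref{monomial}, it is enough to find an admissible
$f\colon X'\to X$ such that $(X',Y')$ is monomial.

Start from $g\colon X_1\to X$ as in (A). Discard the connected components
of $X_1$ which lie over $Y$, and blow up $\II\OO_{X_1}$ on the others. We
get $X_2\to X_1$, where $X_2$ is a disjoint union of varieties on which
$\II$ defines a Cartier divisor $E_2$. By (B), compactify each of them,
to obtain $X_2\subset Z$. After blowing up $Z\smallsetminus X_2$, we may
suppose that this set is the support of a Cartier divisor $H_2$. Let
$B\subset Z$ be the union of $H_2$, the closure of $E_2$, and the closure
of the inverse image of $D_1$.

Let $\rho\colon\overline X\to Z$ be a log resolution of $(Z,B)$ as in
(B), with snc divisor $\overline D$. Put $H=\rho^{-1}(H_2)_{red}$ and
$X'=\overline X\smallsetminus H$, with the log structure given by
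$\overline D\cap X'$. This divisor contains the inverse image of $D_1$,
so the proper map $f\colon X'\to X_2\to X_1\to X$ is a morphism of log
schemes. It also contains the support of $\rho^*E_2$, so $(X',Y')$ is
monomial.

Over $W$, the pair $(X_2,B\cap X_2)$ equals the snc pair $(X_1,D_1)$,
which $\rho$ leaves unchanged. Thus $f$ coincides with $g$ over $W$, log
structures included. By (A), $f$ is admissible.
\end{Proof}

\begin{remark}
{\rm The quotient $\omega^\bullet_X/F^n$ is the log De Rham complex of
$Y_n$. So \eqref{quotients} says more than the theorem: the system
$\{\HH^q(Y_n,\omega^\bullet_{Y_n})\}_n$ is isomorphic, as a pro-object,
to the constant system $H^q(Y^{log},\CC)$. For trivial log structures,
Theorem \ref{main} gives the agreement of the groups \eqref{classical}.
For $Y=X$, it gives the theorem of Kato-Nakayama for log smooth log
schemes.}
\end{remark}

\end{document}
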